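\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title{The Universally Achievable Fraction of the\\ Erasure/List Exponents Has a Short Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider erasure/list decoding of random fixed composition codes over an unknown discrete memoryless channel. Huleihel, Weinberger and Merhav characterized, by two single-letter conditions, the largest fraction of Forney's exponent that one decoder can attain over a whole family of channels. We give a short, self-contained derivation which treats the two error events together, as the expectation of one truncated sum. It needs no large deviations of type class enumerators and no balance relation between the two exponents. The result is an exact formula for every rate, threshold and family. It reduces to the two published conditions for positive channels when the threshold is at least minus the rate, and, in the erasure mode, for families that are convex or have a common zero pattern. Outside these cases the published statement can be false, as we show by examples, and we supply the missing third condition. The formula also shows, without numerical optimization, that Forney's exponents are not universally achievable.
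\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} receiver often has to be designed before the channel is known. For ordinary decoding over a discrete memoryless channel (DMC), this costs nothing in the random coding exponent, thanks to the maximum mutual information decoder \cite{CK}. The matter is less simple when the decoder may erase or output a list. Forney's optimal rule \cite{Forney} compares the likelihood of a codeword with $e^{nT}$ times the sum of all other likelihoods, so it depends on their values and not only on their order.

Universal decoders with an erasure option were constructed by Csisz\'ar and K\"orner \cite{CK}, Telatar and Gallager \cite{TG}, Moulin \cite{Moulin}, and recently Elkayam and Feder \cite{EF}. In \cite{MF}, Merhav and Feder asked for the largest fraction $\xi^*(R,T)$ of the known-channel exponent that a single decoder can guarantee throughout a given family, at rate $R$ and threshold $T$. They found an asymptotically optimal decoder and a lower bound on this fraction.

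In \cite[Theorem 1]{HWM}, Huleihel, Weinberger and Merhav gave an exact characterization of $\xi^*(R,T)$. Their proof, the only one we know of, starts from the decoder of \cite{MF} and splits its cost into a total error term and an undetected error term. The first is evaluated through the large deviations of type class enumerators, following Somekh-Baruch and Merhav \cite{SM}. The second is deduced from the first by a balance lemma, whose proof perturbs $T$ and relies on the continuity of both exponents.

In this paper the cost is never split. The optimal decoder always pays the smaller of two amounts, so its cost is a sum of independent variables truncated at a given level. An elementary inequality gives the mean of such a sum within a constant factor, and counting types does the rest. We obtain the following.
\begin{enumerate}
\item An exact formula for $\xi^*(R,T)$, valid for all $R$, $T$ and families of DMCs (Theorem~\ref{th:main}). It is equivalent to the two conditions of \cite{HWM} together with a third one.
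\item The statement of \cite{HWM} in its published form, whenever $T\ge -R$ and the channels are positive, or $T\ge0$ and the family has a common zero pattern or is convex (Theorem~\ref{th:two} and Corollary~\ref{cor:convex}). No such hypotheses appear in \cite{HWM}, but without them the statement is false (Examples~\ref{ex:1}--\ref{ex:3}).
\item For the family of all binary symmetric channels (BSCs), $\xi^*(R,T)=0$ whenever $0<T<\log2-R$ (Corollary~\ref{cor:bsc}). This confirms the non-universality conclusion of \cite{HWM}, which was reached there numerically.
\end{enumerate}

Several ingredients are borrowed. The first step of our proof is the argument of \cite[Theorem 1]{MF}, which we reproduce in condensed form. For indicator variables, the inequality for truncated sums is the familiar tightness of the truncated union bound \cite{Shulman}. In general it is the $1-1/e$ estimate known from randomized rounding for budgeted auctions \cite{AM}. The closest earlier calculation concerns the stochastic likelihood decoder, whose error probability is also essentially a truncated sum. Its exponent has the same form as the one we meet here. It was found by Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG}, and extended to continuous metrics by Merhav \cite{GLD} using enumerators. Finally, the two functions in our formula also appear in the exponents of the threshold decoders of Weinberger and Merhav \cite{WM}, and trade-offs of this kind go back to \cite{TG}.

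Section~\ref{sec:not} fixes notation, and Section~\ref{sec:model} formulates the problem. Section~\ref{sec:results} states the results and compares them with \cite{HWM}. Section~\ref{sec:proofs} contains the proofs.

\section{Notation Conventions}\label{sec:not}
The alphabets $\calX$ and $\calY$ are finite. Vectors of length $n$ are set in boldface, and capitalized when random. Logarithms are natural, $|t|^+\triangleq\max\{t,0\}$, and $h$ is the binary entropy function. For a distribution $Q$ on $\calX\times\calY$, we write $Q_X$ and $Q_Y$ for its marginals, $H_{Y|X}(Q)$ for its conditional entropy, and $I(Q)$ for its mutual information. Divergence is denoted by $D(\cdot\|\cdot)$.

We write $u_n\doteq v_n$ if each side is at most a polynomial in $n$ times the other, where the polynomial depends only on the alphabet sizes. The type class of $P_X$ is $\calT(P_X)$. We use three textbook facts \cite[Chapter 2]{CK}, in which $Q$ is a joint type of length $n$ with $Q_X=P_X$.
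\begin{itemize}
\item There are at most $(n+1)^{|\calX||\calY|}$ joint types.
\item For $\bx\in\calT(P_X)$, the number of $\by$ such that $(\bx,\by)$ has type $Q$ is $\doteq e^{nH_{Y|X}(Q)}$.
\item If $\by$ has type $Q_Y$ and $\bX$ is uniform on $\calT(P_X)$, then $(\bX,\by)$ has type $Q$ with probability $\doteq e^{-nI(Q)}$.
\end{itemize}

\section{Model Formulation and Short Background}\label{sec:model}
\subsection{Known Channel}
Fix $R\ge0$, $T\in\mathbb{R}$ and a type $P_X$. The blocklength $n$ runs over the integers for which $\calT(P_X)$ is nonempty. The codebook $\calC$ consists of $M=\max\{2,\lceil e^{nR}\rceil\}$ independent codewords, each uniform on $\calT(P_X)$.\footnote{The maximum matters only at $R=0$, where it excludes a code with a single message.} Thus $M-1\doteq e^{nR}$.

A decoder $\calR$ is a collection of regions $\calR_1,\ldots,\calR_M\subseteq\calY^n$, and it outputs the messages whose regions contain $\by$. The regions are disjoint in the erasure mode ($T\ge0$) and may overlap in the list mode ($T<0$). On a DMC $W_\theta$, the decoder pays Forney's cost
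\begin{equation}\label{eq:gamma}
\Gamma_\theta(\calC,\calR)\triangleq\frac1M\sum_{m=1}^M\Bigg[e^{-nT}\sum_{\by\notin\calR_m}W_\theta(\by|\bx_m)+\sum_{\by\in\calR_m}\sum_{m'\ne m}W_\theta(\by|\bx_{m'})\Bigg].
\end{equation}
The first part is $e^{-nT}$ times the total error probability. The second is the undetected error probability, or the mean number of wrong messages on the list.

Let $D_\theta(Q)\triangleq D(Q\|P_X\times W_\theta)$ and
\begin{equation}
\calD\triangleq\{(Q,\tQ):\ Q_X=\tQ_X=P_X,\ Q_Y=\tQ_Y\}.
\end{equation}
On $\calD$, define
\begin{align}
A_\theta(Q,\tQ)&\triangleq D_\theta(\tQ)+|I(Q)-R|^+,\\
B_\theta(Q,\tQ)&\triangleq D_\theta(Q)+I(\tQ)-R-T.
\end{align}
The benchmark in \cite{HWM} is the total error exponent of Forney's decoder \cite{SM}, namely
\begin{equation}\label{eq:E1}
E_1(\theta)\triangleq\min\Big\{A_\theta(Q,\tQ):\ (Q,\tQ)\in\calD,\ \ \bE_{\tQ}\log W_\theta-\bE_Q\log W_\theta-T\le|R-I(Q)|^+\Big\},
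\end{equation}
where $\log W_\theta$ stands for $\log W_\theta(Y|X)$. Separating the cases $I(Q)\ge R$ and $I(Q)\le R$ gives the form $\min\{E_a,E_b\}$ used there. We take \eqref{eq:E1} as a definition, and our proofs do not use its operational meaning.

\subsection{Unknown Channel}
Now let the decoder know only that $\theta$ lies in a set $\Theta$. For $\xi\in[0,1]$, put
\begin{equation}\label{eq:K}
\bar K_n\triangleq\bE\Big\{\min_{\calR}\sup_{\theta\in\Theta}\ e^{n[\xi E_1(\theta)+T]}\,\Gamma_\theta(\calC,\calR)\Big\}.
\end{equation}
We call $\xi$ \emph{achievable} if $\limsup_n\frac1n\log\bar K_n\le0$. The supremum of the achievable $\xi\in[0,1]$ is $\xi^*(R,T)$.

As is implicit in \cite{HWM}, $E_1$ is taken to be bounded on $\Theta$.\footnote{For $T\ge0$ this is automatic, since $Q=\tQ=P_X\times W_\theta$ is feasible in \eqref{eq:E1}. In general it is needed for \eqref{eq:Omega} to make sense: if $E_1(\theta_k)\to\infty$ and $W$ is a limit point of $\{W_{\theta_k}\}$, then $G(P_X\times W)=\infty$ for every $\xi>0$.} The set $\Theta$ is otherwise arbitrary.

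\section{Results}\label{sec:results}
\subsection{Exact formula for the largest achievable fraction}
Following \cite{HWM}, and suppressing the arguments $R$, $T$ and $\xi$, let
\begin{align}
G(Q)&\triangleq\sup_{\theta\in\Theta}\{\xi E_1(\theta)+T+\bE_Q\log W_\theta\},\\
\Omega(Q,\tQ)&\triangleq G(\tQ)-G(Q)-T,\label{eq:Omega}\\
\calQ&\triangleq\{(Q,\tQ)\in\calD:\ I(Q)\ge R,\ \Omega(Q,\tQ)\le0\},\\
\calL&\triangleq\{\tQ:\ G(\tQ)\le R+T+G(Q)-I(Q)\text{ for some $Q$ with }(Q,\tQ)\in\calD,\ I(Q)\le R\}.
\end{align}
The pairs that take part in neither $\calQ$ nor $\calL$ form the set\footnote{If $G(Q)=G(\tQ)=-\infty$, then $D_\theta(Q)=D_\theta(\tQ)=\infty$ for all $\theta$. Such a pair satisfies each of the conditions below, so we ignore it.}
\begin{equation}
\calN\triangleq\{(Q,\tQ)\in\calD:\ \Omega(Q,\tQ)>|R-I(Q)|^+\}.
\end{equation}
Consider three conditions on $\xi$, each required for all $\theta\in\Theta$:
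\begin{align}
\xi E_1(\theta)&\le D_\theta(\tQ)+I(Q)-R&&\text{for all }(Q,\tQ)\in\calQ,\tag{C1}\label{C1}\\
\xi E_1(\theta)&\le D_\theta(\tQ)&&\text{for all }\tQ\in\calL,\tag{C2}\label{C2}\\
\xi E_1(\theta)&\le D_\theta(Q)+I(\tQ)-R-T&&\text{for all }(Q,\tQ)\in\calN.\tag{C3}\label{C3}
\end{align}
Theorem 1 of \cite{HWM} asserts that $\xi^*(R,T)$ is the largest $\xi$ satisfying \eqref{C1} and \eqref{C2}.

\begin{theorem}\label{th:main}
For any family of DMCs, any $R\ge0$, $T\in\mathbb{R}$ and $\xi\in[0,1]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\xi$ is achievable.
\item[(b)] For all $\theta,\theta'\in\Theta$ and $(Q,\tQ)\in\calD$, either $\xi E_1(\theta)\le A_\theta(Q,\tQ)$ or $\xi E_1(\theta')\le B_{\theta'}(Q,\tQ)$.
\item[(c)] $\xi$ satisfies \eqref{C1}, \eqref{C2} and \eqref{C3}.
\end{enumerate}
Consequently, $\xi^*(R,T)$ is the largest $\xi\in[0,1]$ satisfying the three conditions, and
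\begin{equation}\label{eq:formula}
\xi^*(R,T)=\min\Bigg\{1,\ \inf_{\theta,\theta'\in\Theta}\ \inf_{(Q,\tQ)\in\calD}\max\Bigg\{\frac{A_\theta(Q,\tQ)}{E_1(\theta)},\frac{B_{\theta'}(Q,\tQ)}{E_1(\theta')}\Bigg\}\Bigg\},
\end{equation}
where $c/0$ means $+\infty$ for $c\ge0$ and $-\infty$ for $c<0$.
\end{theorem}

The next theorem removes the third condition, and so gives the statement of \cite{HWM}.

\begin{theorem}\label{th:two}
Suppose that either
\begin{enumerate}
\item[(i)] $T\ge-R$, and $W_\theta(y|x)>0$ for all $\theta$, $x$ and $y$; or
\item[(ii)] $T\ge0$, and the set $\{(x,y):W_\theta(y|x)>0\}$ does not depend on $\theta$.
\end{enumerate}
Then \eqref{C1} and \eqref{C2} imply \eqref{C3}. Hence $\xi^*(R,T)$ is the largest $\xi\in[0,1]$ satisfying \eqref{C1} and \eqref{C2}.
\end{theorem}

\begin{corollary}\label{cor:convex}
For $T\ge0$, the conclusion of Theorem~\ref{th:two} holds for every convex family of channels. This includes the family of all BSCs and the family of all DMCs with given alphabets.
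\end{corollary}

Any single choice of $\theta$, $\theta'$, $Q$ and $\tQ$ in \eqref{eq:formula} gives an upper bound on $\xi^*(R,T)$. Non-universality can therefore be checked by hand.

\begin{corollary}\label{cor:bsc}
Let $P_X$ be uniform on $\{0,1\}$ and $0<T<\log2-R$. Define $\delta\in(0,1/2]$ by $h(\delta)=\log2-R$. There exist $\theta\in(0,\delta)$ such that
\begin{equation}\label{eq:window}
h(\delta)-h(\theta)<T<h'(\theta)(\delta-\theta).
\end{equation}
If a family of BSCs contains such a crossover probability $\theta$, and also the crossover probability $1/2$, then $\xi^*(R,T)=0$.
\end{corollary}

\subsection{Discussion and Comparison with Previous Results}
In \cite{HWM}, conditions \eqref{C1} and \eqref{C2} come from the total error term alone. The undetected error term is dismissed by the balance relations \cite[Lemmas 1 and 2]{HWM}, which do not hold in the generality claimed. The three examples below show that the hypotheses of Theorem~\ref{th:two} cannot be dropped in any of the ranges $T>0$, $-R\le T<0$ and $T<-R$. In all of them, $P_X$ is uniform on $\{0,1\}$. We write $U$ for the uniform distribution on $\{0,1\}^2$.

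\begin{example}[$T>0$, different zero patterns]\label{ex:1}
Take the two BSCs $\Theta=\{0,1/2\}$. Put $c=\log2-R$, assume $c<T<2c$, and let $J=P_X\times W_0$. From \eqref{eq:E1}, $E_1(0)=c$ and $E_1(1/2)=0$. At the pair $(U,J)$ we have $A_0=0$ and $B_{1/2}=c-T<0$, so $\xi^*(R,T)=0$. The reason is easy to see directly. To serve the noiseless channel, the decoder must accept an output that equals a codeword. Pure noise produces such an output with probability about $e^{-nc}$, which exceeds the allowance $e^{-nT}$.

Nevertheless, \eqref{C1} and \eqref{C2} hold at $\xi=1$. They are trivial for $\theta=1/2$, and for $\theta=0$ only $\tQ=J$ matters. The pair $(J,J)$ satisfies \eqref{C1} with equality. Every other pair $(Q,J)$ lies in $\calN$, because $\Omega(Q,J)=c+\log2-T>R$.
\end{example}

The next two families consist of a single channel. For such a family, the feasible set in \eqref{eq:E1} is $\calD\setminus\calN$, so \eqref{C1} and \eqref{C2} always hold at $\xi=1$.

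\begin{example}[$-R\le T<0$, a channel with zeros]\label{ex:2}
Let $R+T<\log2$, and take a binary erasure channel with erasure probability $\theta\in(0,1)$. A feasible pair in \eqref{eq:E1} with $A_\theta<\infty$ has both members supported on the support of $W_\theta$. They have the same marginals, so they are equal. Hence $E_1(\theta)=\min\{D_\theta(Q):Q_X=P_X,\ I(Q)\le R+T\}$, which is finite. It tends to infinity as $\theta\to0$, because the constraint keeps the erasure probability under $Q$ away from zero. On the other hand, $A_\theta$ and $B_\theta$ are at most $\log2$ at $Q=\tQ=P_X\times W_\theta$. Thus $\xi^*(R,T)\le(\log2)/E_1(\theta)<1$ for small $\theta$.
\end{example}

\begin{example}[any $T<-R$, a positive channel]\label{ex:3}
Put $\tau=-R-T>0$, and take the BSC with $\log[(1-\theta)/\theta]=2\tau$. Then
\[
\Omega(Q,\tQ)=R+\tau+2\tau\big[Q(X\ne Y)-\tQ(X\ne Y)\big],
\]
and $B_\theta-A_\theta=\Omega-|R-I(Q)|^+$ by \eqref{eq:key} below. We have $B_\theta\ge\tau$, with equality only at the pair $(P_X\times W_\theta,U)$. At this pair $\Omega=R+2\tau\theta>R$, so the pair lies in $\calN$ and has $A_\theta<B_\theta=\tau$. The compact set $\calD\setminus\calN$ is nonempty, as it contains the pair with $Q=U$ and $\tQ(X\ne Y)=1$. On this set $A_\theta\ge B_\theta>\tau$. Therefore $\tau<E_1(\theta)<\infty$, and $\xi^*(R,T)\le\tau/E_1(\theta)<1$.
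\end{example}

Corollary~\ref{cor:bsc} also affects \cite[Example 1]{HWM}, where $\Theta=\{0,0.01,\ldots,1\}$ and $(R,T)=(0.05,0.15)$. For $\theta=0.2$ we have $h(\delta)-h(\theta)<0.143$. Since $\delta>1/3$, we also have $h'(\theta)(\delta-\theta)>\frac2{15}\log4>0.18$. So \eqref{eq:window} holds, and for this family $\xi^*(R,T)$ is $0$ rather than the reported $0.495$. The conclusion drawn there, that $\xi^*(R,T)<1$, stands.

\section{Proofs}\label{sec:proofs}
Apart from counting types, the only probabilistic tool is the following inequality.

\begin{lemma}\label{lem:trunc}
Let $Z_1,\ldots,Z_k$ be independent, identically distributed and nonnegative. For $c\ge0$, let $u=\min\{c,\,k\,\bE\min\{c,Z_1\}\}$. Then
\begin{equation}
(1-e^{-1})\,u\le\bE\min\Big\{c,\sum_{i=1}^kZ_i\Big\}\le u.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The case $c=0$ is trivial, so scale to $c=1$. Replacing each $Z_i$ by $\min\{1,Z_i\}$ changes none of the terms, so assume $Z_i\in[0,1]$, with mean $\mu$. The upper bound is now clear. For the lower bound, $\min\{1,\sum_iZ_i\}\ge1-\prod_i(1-Z_i)$, and the right side has mean $1-(1-\mu)^k\ge1-e^{-k\mu}\ge(1-e^{-1})\min\{1,k\mu\}$.
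\end{IEEEproof}

Fix $\xi$, and define
\begin{align}
F(Q)&\triangleq\inf_{\theta\in\Theta}\{D_\theta(Q)-\xi E_1(\theta)\}=T-H_{Y|X}(Q)-G(Q),\label{eq:F}\\
a(Q,\tQ)&\triangleq F(\tQ)+|I(Q)-R|^+,\\
b(Q,\tQ)&\triangleq F(Q)+I(\tQ)-R-T.
\end{align}
Statement (b) of Theorem~\ref{th:main} says that $\max\{a,b\}\ge0$ on $\calD$. The two members of a pair in $\calD$ have the same output entropy, so
\begin{equation}\label{eq:HY}
H_{Y|X}(Q)+I(Q)=H_{Y|X}(\tQ)+I(\tQ).
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: The optimal cost is a truncated sum.}
Let $f_\theta(\bx,\by)=e^{n\xi E_1(\theta)}W_\theta(\by|\bx)$ and $f=\sup_\theta f_\theta$. These depend only on the joint type $Q$ of $(\bx,\by)$, and
\begin{equation}\label{eq:f}
f(Q)=e^{-n[H_{Y|X}(Q)+F(Q)]}.
\end{equation}
Fix a code and a decoder. Grouping the terms of \eqref{eq:gamma} by joint type gives $e^{n[\xi E_1(\theta)+T]}\Gamma_\theta=\sum_Qc_Qf_\theta(Q)$, with coefficients $c_Q\ge0$ that do not depend on $\theta$. There are polynomially many types, so
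\[
\sup_\theta\sum_Qc_Qf_\theta(Q)\doteq\max_Qc_Qf(Q)\doteq\sum_Qc_Qf(Q).
\]
In the last sum, each $(m,\by)$ contributes $f(\bx_m,\by)/M$ if $\by\notin\calR_m$, and $e^{nT}\sum_{m'\ne m}f(\bx_{m'},\by)/M$ if $\by\in\calR_m$. The sum is minimized by placing $\by$ in $\calR_m$ exactly when the second amount is strictly smaller. For $T\ge0$ these regions are disjoint, so this decoder is admissible in both modes. By the symmetry of the codewords,
\begin{equation}\label{eq:min}
\bar K_n\doteq\sum_{\by}\bE\min\Big\{f(\bX_1,\by),\ \sum_{m=2}^Me^{nT}f(\bX_m,\by)\Big\}.
\end{equation}

\emph{Step 2: Counting types.}
Let $\calD_n$ be the set of pairs of length-$n$ joint types in $\calD$. Condition on $\bX_1$, and let $\tQ$ be the type of $(\bX_1,\by)$. Apply Lemma~\ref{lem:trunc} with $c=f(\tQ)$ and $k=M-1$, and split the mean of a single truncated term according to the type $Q$ of $(\bX_2,\by)$. The conditional expectation in \eqref{eq:min} is then
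\[
\doteq\min\Big\{f(\tQ),\ \max_{Q:\,(Q,\tQ)\in\calD_n}e^{n[R-I(Q)]}\min\{f(\tQ),e^{nT}f(Q)\}\Big\}.
\]
The number of $\by$ with a given $\tQ$ is $\doteq e^{nH_{Y|X}(\tQ)}$. Hence
\begin{align}
\bar K_n&\doteq\max_{(Q,\tQ)\in\calD_n}e^{nH_{Y|X}(\tQ)}\min\Big\{e^{-n|I(Q)-R|^+}f(\tQ),\ e^{n[R+T-I(Q)]}f(Q)\Big\}\nonumber\\
&=\max_{(Q,\tQ)\in\calD_n}\min\big\{e^{-na(Q,\tQ)},\,e^{-nb(Q,\tQ)}\big\},\label{eq:exact}
\end{align}
where the equality follows from \eqref{eq:f} and \eqref{eq:HY}.

If (b) holds, then \eqref{eq:exact} bounds $\bar K_n$ by a polynomial, which gives (a). If (b) fails, there are $\theta$, $\theta'$ and a pair in $\calD$ with $A_\theta<\xi E_1(\theta)$ and $B_{\theta'}<\xi E_1(\theta')$. The pairs at which $A_\theta$ and $B_{\theta'}$ are finite form a rational polytope, obtained from $\calD$ by setting some coordinates to zero. Both functions are continuous on it, so the two strict inequalities hold at a rational pair. This pair has $a<0$ and $b<0$, and belongs to $\calD_n$ for infinitely many $n$. By \eqref{eq:exact}, $\bar K_n$ grows exponentially along these $n$, and (a) fails.

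\emph{Step 3: The three conditions.}
From \eqref{eq:F} and \eqref{eq:HY},
\begin{equation}\label{eq:key}
b(Q,\tQ)-a(Q,\tQ)=\Omega(Q,\tQ)-|R-I(Q)|^+,
\end{equation}
so $\calN=\{b>a\}$. Among the pairs with $b\le a$, those with $I(Q)\ge R$ form $\calQ$, and the second members of those with $I(Q)\le R$ form $\calL$. Therefore
\begin{equation}\label{eq:C12}
\text{\eqref{C1} and \eqref{C2} hold}\iff a\ge0\text{ wherever }b\le a.
\end{equation}
Likewise, \eqref{C3} says that $b\ge0$ wherever $b>a$. Together they say that $\max\{a,b\}\ge0$ on $\calD$, which is (b).

Finally, (b) holds exactly when $\xi$ is at most the right side of \eqref{eq:formula}. That number is nonnegative, since $A_\theta\ge0$, and so it is the largest achievable $\xi$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:two}]
Assume \eqref{C1} and \eqref{C2}, and suppose that \eqref{C3} fails. Then some $(Q,\tQ)\in\calD$ has $a<b<0$. We move $\tQ$ until \eqref{eq:C12} is violated.

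In case (i), let $Q_0=P_X\times Q_Y$. In case (ii), let $Q_0$ be whichever of $Q$ and $\tQ$ has the smaller mutual information. In both cases $Q_0$ has the same marginals as $Q$, and
\[
I(Q_0)\le\min\{I(Q),I(\tQ)\},\qquad\Omega(Q_0,Q_0)=-T\le|R-I(Q_0)|^+.
\]
By \eqref{eq:key} and \eqref{eq:C12}, $a(Q_0,Q_0)\ge0$. Since $I(Q)\ge I(Q_0)$, also $a(Q,Q_0)\ge0$.

Let $\tQ_t=(1-t)\tQ+tQ_0$ for $t\in[0,1]$. As $F(Q)$ and $F(\tQ)$ are finite, every $\tQ_t$ is supported on the common support of the channels. Thus $G(\tQ_t)$ is a finite-valued supremum of affine functions of $t$. It is convex and lower semicontinuous on $[0,1]$, hence continuous. By \eqref{eq:F}, $a(Q,\tQ_t)$ is continuous as well. It starts below the negative number $b(Q,\tQ)$ and ends at a nonnegative value, so it equals $b(Q,\tQ)$ at some $t$. Convexity of mutual information gives $I(\tQ_t)\le I(\tQ)$, and so at this $t$,
\[
b(Q,\tQ_t)\le b(Q,\tQ)=a(Q,\tQ_t)<0.
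\]
This contradicts \eqref{eq:C12}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:convex}]
For a single channel, \eqref{C1} and \eqref{C2} hold at $\xi=1$. Theorems~\ref{th:main} and~\ref{th:two}(ii) then give $\max\{A_\theta,B_\theta\}\ge E_1(\theta)$ on $\calD$, with equality at a minimizer of \eqref{eq:E1}. So $E_1(\theta)=\min_{\calD}\max\{A_\theta,B_\theta\}$. This is lower semicontinuous in $W_\theta$, because divergence is jointly lower semicontinuous and $\calD$ is compact.

A convex family contains a channel $W^\circ$ whose support includes all the others. The channels $(1-\epsilon)W_\theta+\epsilon W^\circ$, with $\theta\in\Theta$ and $0<\epsilon\le1$, form a subfamily with a common zero pattern. As $\epsilon\to0$, their divergences at a fixed $Q$ tend to $D_\theta(Q)$, and the lower limit of their exponents is at least $E_1(\theta)$. Hence the subfamily has the same function $F$ as the whole family. The three conditions depend on the family only through $F$, so Theorem~\ref{th:two}(ii) applies.
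\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:bsc}]
Since $0<T<h(\delta)$, some $\theta_0\in(0,\delta)$ has $h(\delta)-h(\theta_0)=T$. Strict concavity gives $T<h'(\theta_0)(\delta-\theta_0)$, so every $\theta$ slightly above $\theta_0$ satisfies \eqref{eq:window}.

Let $\theta$ satisfy \eqref{eq:window}. At the pair $(U,P_X\times W_\theta)$ we have $A_\theta=0$ and $B_{1/2}=h(\delta)-h(\theta)-T<0$. By \eqref{eq:formula}, it remains to show that $E_1(\theta)>0$. If $E_1(\theta)=0$, then some feasible pair in \eqref{eq:E1} has $\tQ=P_X\times W_\theta$ and $I(Q)\le R$. Both marginals of $Q$ are uniform, so $I(Q)=\log2-h(q)$ with $q=Q(X\ne Y)$, and therefore $q\ge\delta$. The constraint in \eqref{eq:E1} and the concavity of $h$ now give
\[
h'(\theta)(q-\theta)-T\le h(q)-h(\delta)\le h'(\theta)(q-\delta).
\]
Thus $h'(\theta)(\delta-\theta)\le T$, contrary to \eqref{eq:window}.
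\end{IEEEproof}

\end{document}
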